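# A symmetry test of arbitrary order for quasilinear coupled systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quasilinear NLS-type systems with a nondegenerate symmetry of any order $n\ge4$ are listed. The known list for $n=4$ has to be enlarged by one parameter. Exactly two further families appear, both for $n=5$, and each of them has only one higher symmetry.

## 1. Classification result.

The systems
$$u_t=u_{xx}+F(u,v,u_x,v_x),\qquad -v_t=v_{xx}+G(u,v,u_x,v_x)\tag{1}$$
with higher conservation laws were classified by Mikhailov, Shabat and Yamilov [2]. Linearizable systems escape that classification. For this reason Sokolov and Wolf [1] applied a symmetry test to the quasilinear systems
$$F=au_x+bv_x+P,\qquad G=Av_x+Bu_x+Q,\tag{2}$$
where $a,b,P,A,B,Q$ are arbitrary functions of $u,v$. By computer algebra they obtained fifteen families with a symmetry $u_\tau=u_{xxxx}+\dots$, $v_\tau=-v_{xxxx}+\dots$.

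A test of fixed order does not show whether other systems have symmetries of other orders. The later results on symmetries of arbitrary order concern homogeneous polynomial systems: of second order in [3], of odd order in [4], and of fourth order in [5]. For inhomogeneous systems (2), the list of [1] has remained the reference (see [6]).

Here we remove the restriction to order four, with no assumption of homogeneity or polynomiality. The proof is by hand and does not use the list of [1]. It also shows that this list is incomplete already for $n=4$.

All functions are analytic and all constants are complex. We write $u_i,v_i$ for $x$-derivatives and put $w=u+v$. Symmetries do not depend explicitly on $x,t$. Any symmetry of order $n\ge3$ has the form
$$u_\tau=c_1u_n+\dots,\qquad v_\tau=c_2v_n+\dots\tag{3}$$
with constant $c_1,c_2$ (see Section 2). It is *nondegenerate* if $c_1c_2\neq0$. A system is *triangular* if one of its equations involves only one unknown.

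**Lemma 1.** If (2) has a nondegenerate symmetry of order $n\ge4$, then the system and the symmetry are polynomial, and
$$\begin{aligned}a&=a_0+a_1u+a_2v+a_3uv,& b&=b_2u^2+b_1u+f(v),\\ A&=A_0+A_1v+A_2u+A_3uv,& B&=B_2v^2+B_1v+g(u),\end{aligned}$$
where $\deg f,\deg g\le2$.

We identify systems related by scalings, shifts of $u$ and $v$, addition of $(cu_x,cv_x)$ to the right hand side, and the involution
$$u\leftrightarrow v,\qquad t\to-t.\tag{4}$$

**Theorem.** (a) A nonlinear nontriangular system (2) with a nondegenerate symmetry of order $n\ge4$ belongs to the following list.

**L1.** $u_t=u_{xx}+wu_x+uv_x,\quad v_t=-v_{xx}+wv_x+vu_x$.

**L2.** $u_t=u_{xx}+(\varepsilon-2w)u_x-2uv_x+P,\quad v_t=-v_{xx}-(\varepsilon-2w)v_x+2vu_x-P$, where $P=2uv(w-\varepsilon)+\alpha u+\beta v+\gamma$.

**L3.** $u_t=u_{xx}+(uv)_x,\quad v_t=-v_{xx}+vv_x+u_x$.

**L4.** $u_t=u_{xx}+2(uv)_x+2uv^2+u^2+\alpha u+\beta v+\gamma,\quad v_t=-v_{xx}-2vv_x-u_x$.

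**L5.** $u_t=u_{xx}+\alpha v_x+P,\quad v_t=-v_{xx}+\alpha u_x-P$, where $P=w^2+\beta w+\gamma$.

**L6.** $u_t=u_{xx}+wu_x+4\alpha v_x+P,\quad v_t=-v_{xx}+wv_x+4\alpha u_x-P$, where $P=\alpha w^2+\beta w+\gamma$.

**L7.** $u_t=u_{xx}+2\alpha u^2v_x+2\beta uvu_x+u\lambda,\quad v_t=-v_{xx}+2\alpha v^2u_x+2\beta uvv_x-v\lambda$, where $\lambda=\alpha(\beta-2\alpha)u^2v^2+\gamma uv+\varepsilon$.

**L8.** $u_t=u_{xx}+2uvu_x+(\alpha+u^2)v_x,\quad v_t=-v_{xx}+2uvv_x+(\beta+v^2)u_x$.

**L9.** $u_t=u_{xx}+2\alpha u(uv)_x+u\lambda,\quad v_t=-v_{xx}+2\beta v(uv)_x-v\lambda$, where $\lambda=\gamma-\alpha\beta u^2v^2$.

**L10.** $u_t=u_{xx}+2u(uv)_x+2\alpha v_x+u\lambda,\quad v_t=-v_{xx}-2v(uv)_x-2\beta u_x-v\lambda$, where $\lambda=u^2v^2+\beta u^2+\alpha v^2+\gamma$.

**L11.** $u_t=u_{xx}+4u(uv)_x+3vv_x+u\lambda,\quad v_t=-v_{xx}-2v(uv)_x-v\lambda$, where $\lambda=2u^2v^2+v^3+\alpha$.

**L12.** $u_t=u_{xx}+4uu_x+2vv_x,\quad v_t=-v_{xx}-2(uv)_x-3u^2v-v^3+\alpha v$.

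**L13.** $u_t=u_{xx}+vv_x,\quad v_t=-v_{xx}+u_x$.

**L14.** $u_t=u_{xx}+6wv_x+P,\quad v_t=-v_{xx}+6wu_x-P$, where $P=-6w^3-\alpha w^2-\beta w-\gamma$.

**L15.** $u_t=u_{xx}+vv_x,\quad v_t=-v_{xx}+uu_x$.

**L16.** $u_t=u_{xx}+6uu_x+3v^2v_x,\quad v_t=-v_{xx}-2(uv)_x-4u^2v-v^4+\alpha v$.

**L17.** $u_t=u_{xx}+6u(uv)_x+4v^2v_x+u\lambda,\quad v_t=-v_{xx}-2v(uv)_x-v\lambda$, where $\lambda=3u^2v^2+v^4+\alpha$.

(b) System L2 has symmetries (3) with $c_1=-c_2=1$ of every order $n\ge3$. For $\varepsilon\ne0$ it is not equivalent to any system listed in [1].

(c) Systems L16 and L17 have a nondegenerate symmetry of order five. Each of their symmetries is a multiple of this one plus a symmetry of order at most two.

The list of [1] consists of L1–L15 with $\varepsilon=0$ in L2. Part (a) is proved in Sections 2 and 3, and parts (b), (c) in Section 4.

## 2. Integrability conditions.

We use the formal diagonalization and canonical densities of [2], a Riccati recursion of the kind introduced in [7], and the symbolic method of [8, 9].

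The *degree* of a monomial in $u_i,v_i$ $(i\ge1)$ is its total number of $x$-derivatives. Functions of $u,v$ have degree zero. We write $D=D_x$, and $\equiv$ means equality modulo $\operatorname{Im}D$. A tilde denotes the image under (4). Put
$$s=a+A,\qquad X=a_v-b_u,\qquad Y=A_u-B_v,\qquad \delta=P\partial_u-Q\partial_v .$$

**1. Proof of Lemma 1.** The equations
$$\Phi=D^2+aD+F_u+(bD+F_v)\Gamma,\qquad \Gamma_t+\Gamma\Phi+(D^2+AD+G_v)\Gamma+BD+G_u=0\tag{5}$$
determine recursively a pseudodifferential operator $\Gamma$ of order at most $-1$. Conjugation by $\mathcal T=\begin{pmatrix}1&\tilde\Gamma\\ \Gamma&1\end{pmatrix}$ takes the linearized system to $D_t-\operatorname{diag}(\Phi,-\tilde\Phi)$.

It takes the linearization of a symmetry $\mathbf K$ of order $n\ge3$ to some $D_\tau-\mathcal L$. The off-diagonal entries of $\mathcal L$ satisfy $\ell_t=\Phi\ell+\ell\tilde\Phi$ or $\ell_t=-\tilde\Phi\ell-\ell\Phi$, so they vanish. The first diagonal entry $L=\sum l_iD^i$ satisfies
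$$L_t-\Phi_\tau=[\Phi,L].\tag{6}$$
Since $\Phi_\tau$ has order at most one, $l_n=c_1$ is constant.

Give $hD^i$ the weight $\deg h+i$. By (5), $\Gamma$ has weight at most $-1$ and $\Phi-D^2$ has weight at most $1$. For $1\le i<n$, the coefficient of $D^{i+1}$ in (6) shows inductively that $Dl_i$ is polynomial in the derivatives, of degree at most $n-i$. Hence $l_i$ is polynomial of degree at most $n-1-i$. The same holds for the second entry. Conjugating back, we find
$$\mathbf K=\mathbf K_n+\dots+\mathbf K_0,\qquad \mathbf K_n=(c_1u_n,c_2v_n),$$
with $\mathbf K_i$ homogeneous of degree $i$.

Split the right hand side of the system by degree as $\mathbf F_2+\mathbf F_1+\mathbf F_0$. Then
$$[\mathbf F_2,\mathbf K_{i-2}]+[\mathbf F_1,\mathbf K_{i-1}]+[\mathbf F_0,\mathbf K_i]=0\quad\text{for all } i.\tag{7}$$
Expand in Taylor series. A term of type $(i,j)$, that is, with $i$ factors $u_k$ and $j$ factors $v_k$, has a polynomial symbol in $\xi_1,\dots,\xi_i,\eta_1,\dots,\eta_j$. Up to sign, the bracket with $\mathbf K_n$ multiplies the symbol of a first component by
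$$\Omega_n=c_1\Big(\sum\xi+\sum\eta\Big)^n-c_1\sum\xi^n-c_2\sum\eta^n .$$
Let $\Omega$ be the corresponding quadratic form for $\mathbf F_2$.

*Claim. If $i+j\ge3$ and $(i,j)\ne(2,1)$, then $\Omega$ is irreducible. It divides $\Omega_n$ only when $(i,j)=(0,3)$, $n=5$ and $c_1=c_2$.*

Setting variables to zero reduces this to four types, in each of which $\Omega$ has rank at least three. Let $\zeta=-\sum\xi-\sum\eta$. Below, $e_k$ and $\Sigma_k$ are elementary symmetric functions and power sums.

* Type $(3,0)$. Here $\Omega=2e_2(\xi)$ and $\Omega_n=c_1(e_1^n-\Sigma_n)$. For $e_2=0$ we have $\Sigma_n=e_1\Sigma_{n-1}+e_3\Sigma_{n-3}$, so $\Sigma_n\ne e_1^n$ for $n\ge3$.
* Type $(1,2)$. Here $\Omega=-2e_2(\eta_1,\eta_2,\zeta)$. The point $(1,0,0)$ forces $c_2=-(-1)^nc_1$. Then $\Omega_n=\pm c_1(e_1^n-\Sigma_n)$, as before.
* Type $(0,3)$. The quadric is $e_1=e_2=0$ in $\eta_1,\eta_2,\eta_3,\zeta$, and $\Omega_n=((-1)^nc_1+c_2)\zeta^n-c_2\Sigma_n$. Permuting the coordinates of the point $(1,e^{2\pi i/3},e^{-2\pi i/3},0)$ gives $(-1)^nc_1+c_2=0$. Hence $\Sigma_n=0$ on the quadric. The recursion $\Sigma_n=e_3\Sigma_{n-3}-e_4\Sigma_{n-4}$, with $\Sigma_1=\Sigma_2=0$, $\Sigma_3=3e_3$, $\Sigma_4=-4e_4$, leaves only $n=5$.
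* Type $(0,4)$. By the previous case $n=5$ and $c_1=c_2$, but now $\Sigma_5=5e_5\ne0$.

This proves the claim. The symbols of $\mathbf F_1$ are linear, so (7) with $i=n+1$ gives the stated form of $a,b$. The involution gives that of $A,B$. The same equation shows that $\mathbf K_{n-1}$ is at most cubic. Then (7) with $i=n$ shows that $P,Q$ have no terms of total power above five. Finally, $\Omega\ne0$ for all nonlinear types, so every $\mathbf K_i$ is polynomial. ∎

The argument for type $(0,3)$ used only $n\ge3$ and $(c_1,c_2)\ne(0,0)$.

**2. Canonical densities.** For a formal series $p=k+\rho_0+\rho_1k^{-1}+\dots$ put $M[p]=e^{-\int p}M(e^{\int p})$. Let $q=\Phi[p]$ and $\theta=L[p]$, and let $q_*,\theta_*$ be their linearizations with respect to $p$. Define
$$E=p_t-q_x,\qquad E'=p_\tau-\theta_x,\qquad Z=q_\tau-\theta_t,$$
and let $E_i,E_i',Z_i$ be the coefficients of $k^{-i}$. Since $M(he^{\int p})=(M[p]_*(h_x)+hM[p])e^{\int p}$, equation (6) gives the first of the identities
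$$Z=q_*E'-\theta_*E,\qquad Z_x=E'_t-E_\tau .\tag{8}$$
The second follows from the definitions.

Take $\rho_0=-a/2$. Then
$$q=k^2+\sum_{i\ge0}\sigma_ik^{-i},\qquad q_*=2k+D+O(k^{-1}),\qquad \theta_*=nc_1k^{n-1}+\dots.$$
Any prescribed value of $\sigma_i$ is attained by a unique choice of $\rho_{i+1}$. If $\rho_i$ is conserved, we take its flux for $\sigma_i$, so that $E_i=0$.

**Lemma 2.** The densities $\rho_0,\dots,\rho_{n-3}$ are conserved, and $nc_1D_t\rho_{n-2}\equiv2D_\tau\rho_0$. If $j\le n$ and $\rho_0,\dots,\rho_{j-1}$ are conserved, then $D_t^2\rho_j\equiv0$.

*Proof.* Let $E_0=\dots=E_{j-1}=0$. The coefficients of positive powers of $k$ in $E'$ and $Z$ are the $x$- and $t$-derivatives of those of $-\theta$. Hence $E'=O(k^l)$ with $l\ge0$ implies $Z=O(k^l)$.

Comparing leading terms in (8) now gives $nc_1E_j=2E'_{j-n+2}$ for $j\le n-2$. For $j\le n-3$ the right side is a total derivative. This proves the first sentence.

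For $j\ge n-1$ the same comparison gives $E'=O(k^{-1})$, so $Z_0$ is constant. If $j=n-1$, then $nc_1E_j=2E_1'-Z_0$. If $j=n$, then $E'_1=Z_0/2$ is constant, hence so is $Z_1$, and $nc_1E_j=2E_2'-Z_1$.

Thus for $n-2\le j\le n$ we have $nc_1D_t\rho_j\equiv2D_\tau\rho_{j-n+2}+\text{const}$. The right side is conserved. ∎

**3. Densities of low degree.** We call $h(u,v)$ *bilinear* if $h_{uu}=h_{vv}=0$.

**Lemma 3.** Let $H$ have degree at most two and let $D_t^2H\equiv0$.

(i) The part of $H$ of degree two is $\equiv c\,u_1v_1$ with constant $c$. If $c\neq0$, then $s=b_v=B_u=0$ and $P_u=Q_v$. Except for the last equality, this also holds if we assume instead that $D_tH$ is equivalent to a function of $u,v$.

(ii) If $c=0$, then $H\equiv\nu uv_1+h(u,v)$ with constant $\nu$, and
$$\nu s=0,\qquad h_{uu}=\nu B,\qquad h_{vv}=-\nu b .$$
Moreover $D_tH\equiv\kappa uv_1+\delta h$, where
$$\kappa=\nu(P_u-Q_v)-sh_{uv}-Xh_u-Yh_v$$
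is a constant and $\kappa s=0$.

*Proof.* Symbols of densities are defined on the hyperplane $\sum\xi+\sum\eta=0$. The flow $\mathbf F_2$ multiplies them by $\sum\xi^2-\sum\eta^2$. So its kernel is spanned by $1,u,v$ and the $uv_d$. The kernel meets the image trivially, and the image has no part of type $(1,1)$. Therefore the top part of $H$ lies in the kernel.

Suppose this top part is $uv_d$ with $d\ge1$. Then the part of $D_tH$ of degree $d+1$ has $(1,1)$-component $-s(0,0)\,uv_{d+1}$, and the origin may be placed at any point. In particular, a conserved density of positive degree exists only if $s=0$. Since $D_tH$ is itself conserved, its part of degree $d+1$ must vanish, and $s=0$.

Let the top part be $u_1v_1$. The terms $u_1^3$ and $v_1^3$ of $D_tH$ have coefficients $-B_u/2$ and $b_v/2$, and the term $u_1v_1$ has coefficient $P_u-Q_v$. If the last were nonzero, $D_tH$ would be a conserved density of degree two. The same formula, applied to $D_tH$, would then give $P_u=Q_v$. This proves (i).

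Part (ii) follows from the identity
$$\begin{aligned}D_t(\nu uv_1+h)={}&D(\nu uv_t+\nu u_1v_1+h_uu_1-h_vv_1)+\delta h\\&+(\nu B-h_{uu})u_1^2+\nu s\,u_1v_1+(\nu b+h_{vv})v_1^2\\&+(\nu Q+ah_u-Bh_v)u_1+(\nu P+bh_u-Ah_v)v_1 ,\end{aligned}\tag{9}$$
in which the curl of the last line is $\kappa$. ∎

When $\kappa=0$, we write the last line of (9) as $D\chi_h$.

Let $\mathcal V$ be the space of conserved densities of degree zero. It consists of the bilinear $h$ with
$$sh_{uv}+Xh_u+Yh_v=0,\qquad \delta h=0 .$$
We write $\langle h\rangle$ for the span of $1$ and $h$. If $\mathcal V$ contains two elements that are independent modulo constants, then $P=Q=0$.

**4. The first densities.** By (5), the series $y=\Gamma[p]=y_1k^{-1}+\dots$ satisfies
$$q=p^2+p_x+ap+F_u+b(y_x+yp)+F_vy,$$
$$y_t+y_{xx}+(2p+A)y_x+(q+p^2+p_x+Ap+G_v)y+Bp+G_u=y_*E=O(k^{-2}).$$
Hence $y_1=-B/2$, $y_2=AB/4-(Yv_1+Q_u)/2$, and
$$\begin{aligned}2\rho_1={}&\sigma_0-F_u+\tfrac14a^2+\tfrac12a_x+\tfrac12bB,\\ 2\rho_2={}&\sigma_1-D\rho_1+\tfrac12(bG_u+BF_v)-\tfrac14bBs,\\ 8\rho_3={}&4\sigma_2-4D\rho_2-4\rho_1^2+2bB\rho_1-(4F_v-2bA)y_2\\&-bB\big(\sigma_0+\tfrac14a^2-\tfrac12a_x-\tfrac12aA+G_v\big)-b\big(B_t+B_{xx}+(A-a)B_x\big).\end{aligned}\tag{10}$$

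By Lemma 2, $a\in\mathcal V$ and $\rho_1$ is conserved. Put $\mu=2(a_3-b_2)$ and $m=2a_v-b_u=\mu u+\text{const}$. Taking the fluxes from (9), we get
$$2\rho_1=-a_x+mv_1+R,\qquad R=\tfrac14a^2+\tfrac12bB-\tfrac12\chi_a-P_u,\tag{11}$$
$$4\rho_2=D(2\sigma_0-2\rho_1-mv_1)+2\mu u_1v_1+\vartheta_1u_1+\vartheta_2v_1+S,$$
where
$$\vartheta_1=R_u+bB_u+(a_v-m)B,\qquad \vartheta_2=-R_v+bA_u+b_vB-mA,$$
$$S=\chi_R-mQ+N,\qquad N=bQ_u+BP_v-\tfrac12bBs .$$

If $\mu=\tilde\mu=0$, then $R\in\mathcal V$. We then write $R=R_1u+R_2v+R_3uv+\text{const}$, and
$$\vartheta_1u_1+\vartheta_2v_1=\nu uv_1+D\Xi(u,v),\qquad \nu=-X\tilde m-2R_3 .\tag{12}$$

Since $c_2\ne0$, every statement has a mirror image under (4). The involution changes the sign of $\chi$, so that
$$\tilde R=\tfrac14A^2+\tfrac12bB+\tfrac12\chi_A-Q_v,\qquad \tilde S=-\chi_{\tilde R}-\tilde mP+N,\qquad \tilde\nu=-Ym-2\tilde R_3 .$$
As for $R$, the symbols $\tilde R_1,\tilde R_2$ denote the coefficients of $u$ and $v$.

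**Lemma 4.** Let $a_3=b_2=A_3=B_2=0$. Then Lemma 3(ii) applies to $\nu uv_1+S$ with $\kappa=0$. Also $\delta S=0$, except possibly when $a$ is nonconstant and $P,Q$ are affine and not both zero. In all cases
$$(2A_2+Y-a_1)f'+Bf''=X(A_1+X),\qquad (2a_2+X-A_1)g'+bg''=Y(a_1+Y),\tag{13}$$
$$\nu=\tilde\nu=-f'g'\quad\text{if }(f',g')\ne(0,0).\tag{14}$$

*Proof.* Suppose that $\rho_2$ is not conserved. By Lemma 2, $n=4$, $a$ is nonconstant, and $\kappa uv_1+\delta S$ is conserved. Since $\delta a=0$, we have $\delta=\lambda\partial$, where $\partial=a_2\partial_u-a_1\partial_v$ and $\lambda$ is a polynomial. Since $\delta^2S=0$, the function $\delta S$ depends only on $a$, say $\delta S=\varphi(a)$.

Assume $\kappa\ne0$. Lemma 3 gives
$$s=0,\qquad \kappa B=a_1^2\varphi'',\qquad \kappa b=-a_2^2\varphi'',\qquad \kappa(P_u-Q_v)=\varphi'(a_1X+a_2Y)=0 .$$
So $\partial\lambda=0$, and $\partial\chi_a=a_1a_2s-a_2^2B-a_1^2b=0$. Thus all coefficients of the system are functions of $a$. Then $R\in\langle a\rangle$, and $S$ is a function of $a$ too. The formula for $\kappa$ now gives $\kappa=0$, a contradiction.

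Hence $\kappa=0$, and $\omega=\frac14\lambda\,\partial S$ is a nonzero element of $\mathcal V=\langle a\rangle$. Therefore $\lambda$ is affine.

Choose $\sigma_2$ by (9), so that $E_2=\omega$ and $E'_0=2c_1\omega$. The coefficient of $k^0$ in (8) reads
$$Z_0=2E_1'+DE_0'-4c_1E_3-(6c_1D+h)\omega ,$$
with $h$ a function of $u,v$. The second identity in (8) gives $Z_0\equiv2c_1\chi_\omega+\text{const}$. Since $R\in\langle a\rangle$, we also have $E_1'\equiv\text{const}\cdot\omega$. So $D_t\rho_3$ is equivalent to a function of $u,v$.

Consequently Lemma 3(i) applies to $\rho_3$, whether or not $\rho_2$ is conserved. By (10), the part of $8\rho_3$ of degree two is equivalent to
$$\begin{aligned}&-(\Xi-\chi_a)_{uu}u_1^2+(\Xi-\chi_a)_{vv}v_1^2+2\nu u_1v_1-(Xv_1-a_1u_1)^2\\&\qquad+2Y(a_2u_1+f'v_1)v_1+(2b_1g'+bg'')u_1^2+2f'g'u_1v_1\\&=\big[(2A_2+Y-a_1)f'+Bf''-X(A_1+X)\big]v_1^2+2(\nu+f'g')u_1v_1 .\end{aligned}$$
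This and its mirror image give (13) and (14). ∎

## 3. Proof of the classification.

**1. The case $\mu\neq0$.** Lemma 3, applied to $\rho_1$ and $\rho_2$, gives
$$s=b_v=B_u=0,\quad P_u=Q_v,\quad R_{uu}=\mu B,\quad R_{vv}=-\mu b,\quad XR_u+YR_v=\delta R=0 .$$
Thus $f=b_0$ and $g=B_0$ are constants, and $B_2=-b_2$. Also $Xa_u+Ya_v=0$.

Put $e=a_3-2b_2$. If $e\ne0$, shift $u,v$ so that $X=eu$ and $Y=-ev$. Then $a$ and $R$ depend only on $uv$, and $b_1=B_1=b_0=B_0=0$. If $e=0$, then $a_3\neq0$. In that case shift $u,v$ so that $a_1=a_2=0$, which forces $X=Y=0$ and $b_1=B_1=0$.

In both cases $a$ or $R$ is a nonconstant function of $uv$. Hence $P=u\lambda$ and $Q=v\lambda$, and $P_u=Q_v$ gives $\lambda=\lambda(uv)$. By (11), $\lambda$ is at most quadratic in $uv$, and its coefficient of $u^2v^2$ is $b_2e/4$.

For $b_0=B_0=0$ we obtain L7. Otherwise $\delta R=\lambda(uR_u-vR_v)=0$ forces $\lambda=0$, and we obtain L8.

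By (4), we may assume from now on that $\mu=\tilde\mu=0$.

**2. The case $a_3\ne0$.** Normalize $a=a_3uv$. The condition $uv\in\mathcal V$ gives
$$A_0=0,\qquad A_1=b_1,\qquad B_1=2A_2,\qquad P=u\lambda,\qquad Q=v\lambda .$$
Here $X=-b_1-a_3u$, so the linear elements of $\mathcal V$ do not involve $u$. They are constant if $A_3\ne0$. Since $A\in\mathcal V$, we get $A_2=B_1=b_1A_3=0$. Now (11) and its mirror image read
$$\begin{aligned}2P_u&=-2R+\tfrac32a_3A_3u^2v^2+a_3\Big(u^2g+\!\int\! ug\,du\Big)+A_3v^2f-a_3\!\int\! vf\,dv+(f+b_1u)g,\\ 2Q_v&=-2\tilde R+\tfrac32a_3A_3u^2v^2+a_3u^2g-A_3\!\int\! ug\,du+A_3\Big(v^2f+\!\int\! vf\,dv\Big)+(f+b_1u)g-b_1\!\int\! g\,du .\end{aligned}$$

The coefficients of $u^iv^j$ in $P_u$ and $Q_v$ are $i+1$ and $j+1$ times that of $\lambda$. If $f\ne0$ has degree $d$, the monomial $v^{d+2}$ therefore gives $a_3=(d+1)A_3$. If $g\neq0$ has degree $l$, the monomial $u^{l+2}$ gives $A_3=(l+1)a_3$.

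If $A_3=0$, it follows that $f=g=0$. As $s\ne0$, we have $\tilde\nu=-2\tilde R_3=0$. So $Q$ depends only on $v$, and the system is triangular.

Let $A_3\ne0$. If $fg\ne0$, then $d=l=0$. Otherwise we may assume $g=0$. The relation $a_3=(d+1)A_3$ then applies to each nonzero term of $f$, so $f$ is zero or a monomial. The formula for $P_u$ determines $\lambda$, and $\nu=-2R_3$.

* If $R_3\ne0$, then $s=0$ and $f=g=0$. This is L7 with $\alpha=\beta$.
* If $R_3=0$ and $f=g=0$, we obtain L9.
* If $R_3=0$ and $d=0,1,2$, we obtain L10, L11, L17 respectively.

**3. The remaining systems.** Now $a_3=b_2=A_3=B_2=0$. The quantities $X=a_2-b_1$, $Y=A_2-B_1$, $m=a_2+X$ and $\tilde m=A_2+Y$ are constants, and
$$a_1X+a_2Y=A_2X+A_1Y=0 .$$
Write $s=s_0+s_1u+s_2v$, $b_0=f(0)$ and $B_0=g(0)$. Differentiating (11) and its mirror image gives
$$\begin{aligned}2P_{uu}&=-2R_u+a_2B+(bB)_u,& 2P_{uv}&=-2R_v+a_2s-a_1b+(bB)_v,\\ 2Q_{vv}&=-2\tilde R_v+A_2b+(bB)_v,& 2Q_{uv}&=-2\tilde R_u+A_2s-A_1B+(bB)_u .\end{aligned}\tag{15}$$

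Below we use $\delta S=0$ or $\delta\tilde S=0$ only where Lemma 4 guarantees them. That is, we use them only when $P=Q=0$, or one of $P,Q$ is not affine, or $a$ and $A$ are both constant.

**4. The case $f'g'\ne0$.** By (14), $f$ and $g$ are linear, $\nu\ne0$ and $s=0$.

Let $X=Y=0$. Then (13) makes $a$ and $A$ constant, and $b_1=B_1=0$. We have $R_3=-\nu/2\ne0$ and $S_{uuu}=\nu g'\ne0$. So $R$ and $S$ are independent first integrals of $\delta$. Hence $P=Q=0$, and we obtain L15.

Let $(X,Y)\ne(0,0)$. Then $R_3=\tilde R_3=0$, and (14) gives $XY\ne0$. Scale to $X=-1$, $Y=1$. Then $a_1=a_2=e$ for some $e$, and $b_1=-B_1=1+e$.

For $H=S/\nu$ we have $H_{uu}=B$, $H_{vv}=-b$ and
$$H_v-H_u=P_u-Q_v=\tilde R-R+\text{const}.$$
Two differentiations give $f'=b_1$ and $g'=B_1$. Equation (13) becomes $(1-3e)f'=f'$, so $e=0$. Thus $a$ and $A$ are constant, $H_uP=H_vQ$, and $P\ne0$ by (15).

Suppose $H_u\ne H_v$. Then $w\notin\mathcal V$, so $R,\tilde R$ are constant and $H_v-H_u=c\ne0$ is constant. This gives $b+B=0$, and after a shift $b=-B=w$. Now $H_u=-w^2/2+\text{const}$, and $(P,Q)=\lambda(H_v,H_u)$ with a polynomial $\lambda$. Both $P_u$ and $Q_v$ equal $-w^2/2$ up to constants, which forces $\lambda=w/3+\text{const}$. Then $P_u-Q_v=c/3\neq c$, a contradiction.

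So $H_u=H_v$, $b+B=0$ and $P=Q=P(w)$. By (11) we obtain L14.

From now on we assume $g'=0$. Then (13) gives $Y(a_1+Y)=0$.

**5. The case $(X,Y)\ne(0,0)$.** Suppose first that $Y\ne0$, and scale to $Y=-1$. For some constant $e$,
$$a=a_0+u+Xv,\qquad A=A_0-e(u+Xv),\qquad b=f(v),\qquad B=(1-e)v+B_0 .$$

*Let $X\ne0$*, and scale to $X=1$. No element of $\mathcal V$ contains $uv$, so $\tilde\nu=2$. Hence $f'=0$, $s=0$, $e=1$ and $\nu=2$. Also $P=Q$, and up to constants $R=rw$, $\tilde R=\tilde rw$. By (15),
$$P_{uu}=\tfrac12B_0-r,\qquad P_{vv}=-\tfrac12b_0-\tilde r,\qquad P_{uv}=-\tfrac12b_0-r=\tfrac12B_0-\tilde r .$$
The conditions $S_{uu}=r-2P_{uu}=2B_0$ and $S_{vv}=r-2P_{vv}=-2b_0$ give $r=\tilde r=B_0=-b_0$. Finally $\kappa=4(P_u-P_v)=0$. This is L6.

*Let $X=0$.* Then $P=0$, and $f\ne0$ because the system is nontriangular. By (15), $R$ is constant and $Bf'=ef$. Differentiating this and comparing with (13) gives $3f'=0$, so $e=0$.

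Since $s\neq0$, we have $\tilde\nu=-2\tilde R_3=0$. Hence $Q_{vv}=b_0/2\neq0$ and $\mathcal V=\langle u\rangle$. But $S\in\mathcal V$ and $S_{uv}=-b_0/2$, a contradiction.

Suppose now that $Y=0$ and $X\ne0$. By (4) we may assume $f'\ne0$. Then $a_1=A_2=B_1=0$. By (14), $\nu=\tilde\nu=0$, so $R$ and $\tilde R$ depend only on $v$.

*Let $v\notin\mathcal V$.* Then $a,A,R,\tilde R$ are constant, and (13) gives $B_0f''=X^2$. So $S-\tilde S=-XQ+\text{const}$ is bilinear, while $Q_{vv}=B_0f'/2\ne0$. This is impossible.

*Let $v\in\mathcal V$.* Then $Q=0$ and $B_0\ne0$. Equations (15) and (13) give $f''=0$, $A_1=b_1=-X$ and $a_2=0$. Then $P_{uu}=-XB_0/2\ne0$, so $\mathcal V=\langle v\rangle$. This contradicts $S_{uv}=-B_0X^2/2$.

**6. The case $X=Y=0$.** Here $b=a_2u+f(v)$, $B=A_2v+B_0$, $\nu=-2R_3$ and $\tilde\nu=-2\tilde R_3$. Equation (13) reads
$$(2A_2-a_1)f'+Bf''=0 .\tag{16}$$

If $\nu$ or $\tilde\nu$ is nonzero, then $f'=0$, and we may assume $\nu\ne0$. So $s=0$ and $P_u=Q_v$.

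* If $a$ is nonconstant, then $P=Q=0$, and (15) gives $R_3=-a_1a_2\neq0$. We obtain L1.
* If $a$ is constant, shift so that $R=R_3uv+\text{const}$. Then $(P,Q)=\lambda(u,v)$ with $\lambda=-R_3uv/2+\text{const}$. The condition $\delta S=0$ gives $b_0=B_0=0$. This is L7 with $\alpha=\beta=0$.

Let now $R_3=\tilde R_3=0$. Then $S$ and $\tilde S$ are bilinear. Applying $\partial_u^2\partial_v$ and $\partial_u\partial_v^2$ to $S-\tilde S=A_2P-a_2Q+\chi_{R+\tilde R}$, we find
$$a_2A_2(A_2-a_1)=a_2A_2(A_1-a_2)=0 .$$

When $\rho_2$ is conserved, Lemma 2 gives $D_t^2\rho_3\equiv0$. Let $T$ be the value of $8\rho_3$ with all derivatives set to zero. By (10) and $a_1P=a_2Q$,
$$\begin{aligned}T={}&(R_u+a_2B)P+(R_v-a_2a+a_1b-Bf')Q+\chi_S-R^2\\&+2P_vQ_u-AN-bB\big(P_u+Q_v-\tfrac12bB\big).\end{aligned}\tag{17}$$
Then $\delta^2T=0$. If $s\ne0$, Lemma 3 shows that $T$ is bilinear.

*Case A: $a_2A_2\ne0$.* Scale to $a_1=a_2=A_1=A_2=1$. By (16), $f'=0$, and we shift to $b=u$, $B=v$. We have $P=Q$ and $P_{uuv}=1$, so $\mathcal V=\langle w\rangle$.

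By (15), $R$ and $\tilde R$ both equal $rw$ up to constants, and $(S-\tilde S)_{uu}=2r=0$. Integrating (15), we see that $P-\frac12uv(w+s_0)$ is affine. After scaling, this is L2 with $\varepsilon=s_0/2$.

*Case B: $a_2=0$, $A_2\ne0$.* If $f'=0$, the involution leads to $A_2=0$, which is treated below. So let $f'\ne0$, and shift to $B=A_2v$. By (16),
$$f=b_0+cv^d,\qquad a_1=(d+1)A_2,\qquad d\in\{1,2\}.$$
Hence $P=0$. As $Q_{vvv}\ne0$, we have $\mathcal V=\langle u\rangle$ and $A_1=R_2=\tilde R_2=0$.

Equations (15) give $R_1=b_0=0$, and $(S-\tilde S)_{vv}=0$ gives $\tilde R_1=0$. Next, $S=cv^dQ_u(u,0)+\text{const}$ lies in $\mathcal V$, so $Q(u,0)=\lambda_0$ is constant. Normalizing $a_0=A_0=0$ and $A_2=2$, we get
$$Q=\frac{c\,v^{d+2}}{d+1}+(d+2)u^2v-\alpha v+\lambda_0,\qquad T=2\lambda_0cv^d+\text{const}.$$
The condition $\delta^2T=0$ gives $\lambda_0=0$. We obtain L12 for $d=1$ and L16 for $d=2$.

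In all the other cases $A_2=0$. Then $B=B_0$, and (16) gives $a_1f'=B_0f''=0$.

*Case C: $a_1\ne0$.* Then $f=b_0$.

Let $a_2\ne0$. The relation $a_1P=a_2Q$ and (15) give $s_2=0$. So $v\in\mathcal V$, $P=Q=0$ and $B_0\ne0$. Then $\tilde R_1=a_2B_0$ and $\tilde S_{uu}=-2a_1a_2B_0\neq0$, a contradiction.

Let $a_2=0$. Then $P=0$, $b_0\ne0$, $R_1=0$ and $R_2=-a_1b_0/2\ne0$. So $Q=0$, and $S_{vv}=-R_2A_1=0$. Now $T_{vv}=-2R_2^2\neq0$ although $s\ne0$, a contradiction.

*Case D: $a_1=0$ and $v\in\mathcal V$.* Then $Q=0$, $B_0\ne0$ and $f'$ is constant. By (15),
$$2\tilde R_1=(a_2-A_1)B_0,\qquad 2\tilde R_2=B_0f' .$$

Let $P\ne0$. Then $\mathcal V=\langle v\rangle$, so $R_1=\tilde R_1=0$, $A_1=a_2$ and $P_{uu}=a_2B_0$. The conditions
$$S_u=B_0(\tilde R_2-2R_2)=0,\qquad \tilde S_u=B_0(2\tilde R_2-R_2)=0$$
give $R_2=\tilde R_2=f'=0$. If $a_2=0$, we are in Case F below. Otherwise normalize $a=A=2v$, $b=2u$, $B=1$. Since $S_{vv}=P_{vvv}=0$,
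$$P=u^2+2uv^2+cv^2+\alpha u+\beta v+\gamma .$$
By (17), $T_{vv}=-8c$. Hence $c=0$, and we obtain L4.

Let $P=0$. Then $R_1=a_2B_0$, $a_2s_2=0$ and $\tilde S_{vv}=-\frac32a_2B_0f'=0$.

* If $a_2\ne0$, then $f'=0$ and $S_{uv}=a_2^2B_0\ne0$. So $s=0$, and we obtain L3.
* If $a_2=f'=0$, the system is linear or is taken to Case C by (4).
* If $a_2=0$ and $f'\ne0$, then $S_{vv}=-\frac32A_1B_0f'=0$, so $A_1=0$.

In the last case the system can be normalized to
$$u_t=u_{xx}+a_0u_x+vv_x,\qquad v_t=-v_{xx}-A_0v_x+u_x .$$
Give $u,v$ the weights $3,2$, and give $D,a_0,A_0$ the weight $1$. Then $\rho_j$ has weight $j+1$. Modulo linear terms and total derivatives, $\rho_3$ is a multiple of $v^2$, and $\rho_4=c\,uv+c'v^2$. By Lemmas 2 and 3, $\rho_3$ is linear, hence conserved. The same lemmas applied to $\rho_4$ give $cs=0$.

To find $c$, set $a_0,A_0$ and all derivatives to zero. Then $q^2=p^4+vp^2$, and successively
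$$\rho_1=-\tfrac v4,\quad \sigma_1=-\tfrac u4,\quad \rho_2=-\tfrac u8,\quad \sigma_2=-\tfrac{v^2}{16},\quad \rho_3=0,\quad \rho_4=-\tfrac{uv}{32}.$$
Thus $s=0$, and we obtain L13.

*Case E: $a_1=0$, $v\notin\mathcal V$, $f'\ne0$.* Here $a$ and $A$ are constant. From $(S-\tilde S)_{vv}=(R_1+\tilde R_1)f'=0$ we see that $R+\tilde R$ is constant. With the constant $c=B_0f'/2$, equations (15) become
$$P_{uu}=-R_1,\qquad P_{uv}=c-R_2,\qquad Q_{uv}=R_1,\qquad Q_{vv}=c+R_2 .$$

If $R_1\ne0$, differentiating $R_1P=R_2Q$ gives $R_2\ne0$, $c=2R_2$ and $P_{vvv}=0$. Then $B_0\ne0$, $f''=0$ and $S_{vv}=3R_1f'\ne0$, a contradiction. So $R$ is constant, $Q_{uv}=0$ and $S_{uv}=f'Q_{uu}$.

If $Q_{uu}\ne0$, then $uv\in\mathcal V$ after a shift. So $v$ divides $Q$, and $Q_{uv}=0$ gives $Q_u=0$, which is absurd. Hence $S$ is linear, with $S_u=B_0c$. Applying $\partial_u\partial_v$ to $\delta S=0$ gives $B_0c^2=0$, that is, $B_0=0$. Then $S=Q_uf+\text{const}\in\mathcal V$ forces $Q_u=0$, and the system is triangular.

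*Case F: $a,A,b,B$ are all constant.* Up to constants, $P_u=-R$ and $Q_v=-\tilde R$. If an element of $\mathcal V$ contained $uv$, the system would be linear. So $S$ is linear, and (10) gives $8\rho_3\equiv T$. By Lemma 3, $T$ is bilinear and $\delta T\in\mathcal V$. Up to equivalence there are three possibilities.

*Let $\mathcal V$ consist of constants.* Then $P=cu+\pi(v)$ and $Q=\tilde cv+\tilde\pi(u)$, and we may assume $\pi''\ne0$. Since $S=b_0\tilde\pi'+B_0\pi'+\text{const}$ is constant, $B_0=0$. Hence $\tilde\pi'\ne0$.

Since $T=2\pi'\tilde\pi'+\text{const}$ is bilinear, $\pi$ is quadratic. The expression $\delta T=2\pi'\tilde\pi''P-2\pi''\tilde\pi'Q$ must be constant. Its term in $v^3$ gives $\tilde\pi''=0$. Then $Q$ is constant, a contradiction.

*Let $\mathcal V=\langle u\rangle$.* Then $P=0$, $b_0\ne0$ and $S=b_0Q_u+\text{const}$. So $Q_{uv}=Q_{vv}=0$, and $Q_{uu}$ is a nonzero constant. Now $T$ is linear with $T_v=b_0^2Q_{uu}\neq0$. Hence $\delta T=-T_vQ\notin\mathcal V$, a contradiction.

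*Let $\mathcal V=\langle w\rangle$.* Then $P=Q=-\frac12rw^2+cu+\tilde cv+\gamma$ with $r\ne0$. The condition $S\in\mathcal V$ means $s=b_0+B_0$. By (17), $T-2r(c-\tilde c)u\in\langle w\rangle$. So $\delta T\in\mathcal V$ gives $c=\tilde c$, and $\rho_3$ is conserved.

Give $u,v,c$ the weight $2$, give $D,a_0,A_0,b_0,B_0$ the weight $1$, and give $\gamma$ the weight $4$. Then $\rho_4$ has weight five, so $\rho_4\equiv c'uv_1+h(u,v)$. The constant $c'$ can be computed for $F=G=w^2/2$. There $y_2=-w/2$, $y_3=w_1/2$, and
$$\rho_1=-\tfrac12w,\qquad \rho_2=\tfrac12v_1,\qquad \rho_3=-\tfrac12v_2,\qquad \rho_4\equiv-\rho_1\rho_2\equiv\tfrac14uv_1 .$$
Lemmas 2 and 3 now give $s=0$, and we obtain L5.

This completes the proof of part (a). ∎

## 4. Discussion.

**1. The additional parameter in L2.** Define $W$ by the compatible equations
$$W_x=-(U+V),\qquad W_t=-U_x+V_x-\varepsilon(U-V),\qquad\text{where } U=uW,\ V=vW .$$
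This extends the Cole–Hopf type substitution used in [1] for $\varepsilon=0$. System L2 becomes linear:
$$U_t=U_{xx}+\varepsilon U_x+\alpha U+\beta V+\gamma W,\qquad V_t=-V_{xx}-\varepsilon V_x-\alpha U-\beta V-\gamma W .$$
The flows $(U,V,W)_\tau=D^{n-2}(U,V,W)_t$ commute with it and preserve the relation $W_x=-(U+V)$. They induce polynomial symmetries $u_\tau=u_n+\dots$, $v_\tau=-v_n+\dots$ of L2. For $n=4$ this is a symmetry of exactly the form tested in [1].

Only in L1 and L2 are $b$ and $B$ nonconstant affine functions of $u$ alone and of $v$ alone, respectively. The value of $s$ at their common zero is $0$ for L1 and $2\varepsilon$ for L2. Our equivalences can only multiply this value by a nonzero constant. This proves (b).

**2. Systems with one higher symmetry.** For $r=0,1$ consider the triangular system
$$U_t=U_{xx}+\gamma U+c\,D^r(V^3),\qquad V_t=-V_{xx}+\beta V.\tag{18}$$
With $\lambda=\frac56(\gamma-3\beta)$, it has the symmetry
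$$U_\tau=U_5+\lambda U_3+5c\,D^r(3VV_1V_2+V_1^3),\qquad V_\tau=V_5+\lambda V_3 .\tag{19}$$
Indeed, let $\Sigma_k$ be the power sums of $\eta_1,\eta_2,\eta_3$ and $-\eta_1-\eta_2-\eta_3$. The symbol of $6(3VV_1V_2+V_1^3)$ is $-\Sigma_3$. So the commutation condition is
$$\Sigma_5+\lambda\Sigma_3=\tfrac56\Sigma_3(\Sigma_2+\gamma-3\beta),$$
and this follows from Newton's identity $\Sigma_5=\frac56\Sigma_2\Sigma_3$.

*System L16.* Introduce the potential $z$ by $z_x=u$, $z_t=u_x+3u^2+v^3$. Put
$$U=e^{3z},\qquad V=ve^z .$$
This gives (18) with $r=0$, $c=3$, $\gamma=0$, $\beta=\alpha$. Flow (19) is invariant under shifts of $z$, and $z_\tau=U_\tau/(3U)$ is a differential polynomial in $u,v$. So (19) induces a symmetry $u_\tau=u_5+\dots$, $v_\tau=v_5+\dots$ of L16.

*System L17.* Let $z_x=uv$ and $z_t=vu_x-uv_x+2u^2v^2+v^4$. Put
$$U=ue^{3z},\qquad V=ve^z .$$
This gives (18) with $r=1$, $c=4/3$, $\gamma=-\beta=\alpha$. The function $\Theta=e^{4z}$ satisfies $\Theta_x=4UV$ and $\Theta_t=4(VU_1-V_1U+V^4)$. By (19), $(UV)_\tau=DJ$ with
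$$J=\sum_{i=0}^4(-1)^iV_iU_{4-i}+\lambda(VU_2-V_1U_1+V_2U)+20V^2V_1V_2 .$$
Set $\Theta_\tau=4J$. Then $\Theta_{t\tau}-\Theta_{\tau t}$ is a differential polynomial in $U,V$ without constant term. It is annihilated by $D$, so it vanishes. Since $z_\tau=Je^{-4z}$ is a differential polynomial in $u,v$, we again obtain a symmetry $u_\tau=u_5+\dots$, $v_\tau=v_5+\dots$.

Both systems contain the term $v^2v_x$, of type $(0,3)$. By the proof of Lemma 1, any symmetry of order at least three, degenerate or not, has $n=5$ and $c_1=c_2$. Subtracting a multiple of the symmetry just found lowers its order to at most two. This proves (c). ∎

These substitutions are cubic analogues of those given in [1] for L11 and L12. The one for L12 is credited there to Marikhin. Triangular systems with finitely many symmetries go back to Bakirov and to Beukers, Sanders and Wang [9], and no novelty is claimed for (18), (19) themselves. Equations of second order in time with one higher symmetry were found in [10]. The theorem shows that, for nondegenerate symmetries of order at least four, L16 and L17 are the only nontriangular systems (2) that a fourth order test cannot detect.

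**3. Scope of the test.** By [1] and part (b), each of L1–L15 has a fourth order symmetry. Hence a nonlinear nontriangular system (2) with a nondegenerate symmetry of order $n\ge6$ also has one of order four. In particular, every such system with nondegenerate symmetries of arbitrarily high order is among L1–L15.

We have not classified systems whose only higher symmetries are degenerate or of order three. Nor have we treated the general class (1).
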